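\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ph}{\varphi}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{The number of periodic points of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any two transcendental entire functions, the counting function
of the fixed points of $f\circ g$ at radius $kr$ is at least
$T(r,f\circ g)$, where $k$ is an absolute constant. The factor $k$
cannot be omitted: for each $n\ge2$ there is an entire function
with $N(r,1/(f^n-z))=o(T(r,f^n))$.
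\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $g$ be transcendental entire functions and put
$F=f\circ g$. The main example is an iterate $F=f^n$, $n\ge2$,
whose fixed points are the periodic points of $f$ of period
dividing $n$. We write $n_F(r)$ for the number of fixed points of
$F$ in $\{|z|\le r\}$, counted with multiplicity, and
$N_F(r)=N(r,1/(F-z))$ for the integrated counting function.
Nevanlinna's first main theorem gives
\begin{equation}\label{fmt}
N_F(r)\le T(r,F)+O(\log r).
\end{equation}
An entire function such as $z+e^z$ has no fixed point, but a
composition always has infinitely many. This is due to Rosenbloom
\cite{R} for iterates and to Bergweiler \cite{B1} in general.

It is an old question how close \eqref{fmt} is to an equality. Is
$N_F(r)\sim T(r,F)$ outside a small set of radii? Is it at least
impossible that $N_F(r)=o(T(r,F))$? For iterates the problem is
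raised in Bergweiler's survey \cite[Section 3]{B4}. For general
compositions, a positive answer to the second question was
conjectured by Yang; see \cite{CY,ZY}.

We prove that both questions have a negative answer, and that the
expected lower bound does hold once the radius is multiplied by a
constant. The positive result comes first.

\begin{theo}\label{main}
There is an absolute constant $k>1$ with the following property.
If $f$ and $g$ are transcendental entire functions and
$F=f\circ g$, then
$$N_F(kr)\ge T(r,F)\quad\text{for all sufficiently large } r.$$
\end{theo}

\begin{theo}\label{example}
For every $n\ge2$ there is a transcendental entire function $f$,
bounded on the negative real axis, such that
$$N\Big(r,\frac1{f^n-z}\Big)=o\big(T(r,f^n)\big)
\quad\text{as } r\to\infty .$$
\end{theo}

Neither statement has an exceptional set of radii. When $f$ is
bounded on a curve tending to infinity, every $k>1$ is admissible
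in Theorem \ref{main} and it is enough to count repelling points;
see the last section. For this class of functions the admissible
constants are therefore exactly the numbers $k>1$.

Lower bounds for $N_F$ were obtained by Baker \cite{Ba}, Bergweiler
\cite{B2}, Bergweiler and Yang \cite{BY} and Zheng and Yang
\cite{ZY}. To our knowledge, these either restrict the growth of
the factors or are of smaller magnitude than $T(r,F)$. Langley
\cite{L} excluded $N_F(r)=o(T(r,F))$ when $F$ has finite order.
Langley and Zheng \cite{LZ} answered the questions positively when
the singular values of $F$ form a bounded set.

Our method comes from Mayer's paper \cite{M} on the dimension of
Julia sets, which builds on work of Kotus and Urba\'nski
\cite{KU}. There, inverse branches of a second iterate are
assembled from two factors. One factor is given by the local form
of the map, the other is counted by value distribution theory, and
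the composition sends a disk into itself. Mayer sums the
derivatives of these contractions. We count their fixed points
instead, on a domain which depends on $r$, and the minimum modulus
of $f$ decides which of $f$ and $g$ plays which role. The use of
Wiman--Valiron theory to produce branches of $g^{-1}$ is due to
Bergweiler \cite{B1,B3}, and the quotient \eqref{quotient} below
is of a type which goes back to Fatou and Rosenbloom.

The same point of view suggests Theorem \ref{example}. If $f$
grows fast enough, a single branch of $g^{-1}$ accounts for almost
all of $T(r,F)$. We arrange that this branch carries no fixed
point.

\subsection{A Borel theorem for fixed points}

By Borel's theorem, the exponent of convergence of the $a$-points
of an entire function equals its order, with at most one
exceptional finite value $a$. Theorem \ref{main} shows that for a
composition the moving target $z$ is never exceptional.

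\begin{coro}\label{borel}
Let $F$ be as in Theorem \ref{main}. Then $N_F(r)$ and $T(r,F)$
have the same order and the same lower order, finite or not. If
the lower order $\lambda$ is finite, then
$\limsup_{r\to\infty}N_F(r)/T(r,F)\ge k^{-\lambda}$.
\end{coro}

The first assertion follows from Theorem \ref{main} and
\eqref{fmt}. For the second, note in addition that
$\liminf T(kr,F)/T(r,F)\le k^\lambda$.

\section{Entire functions}

We use the notation of \cite{H1}. If $h$ is a transcendental
entire function and $k>1$, then
\begin{equation}\label{growth}
\frac{\log M(r,h)}{\log r}\to\infty
\quad\text{and}\quad \frac{M(kr,h)}{M(r,h)}\to\infty
\qquad (r\to\infty).
\end{equation}
We need three further classical results.

\medskip\noindent
{\bf Beurling's estimate \cite{Be}.} Let $h$ be entire,
$0<r_1<r_2$ and $0<\delta<M(r_1,h)$. If
$\min_{|z|=t}|h(z)|\le\delta$ for all $t\in(r_1,r_2)$, then
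\begin{equation}\label{beurling}
\log\frac{M(r_2,h)}\delta\ge\frac12\sqrt{\frac{r_2}{r_1}}\,
\log\frac{M(r_1,h)}\delta .
\end{equation}

\medskip\noindent
{\bf The Wiman--Valiron theorem \cite{H2}.} Let $g$ be
transcendental entire, with central index $\nu=\nu(r_*)$, and let
$|z_*|=r_*$ and $|g(z_*)|=M(r_*,g)$. As $r_*\to\infty$ outside a
set of finite logarithmic measure, we have $\nu\to\infty$,
$\nu\le(\log M(r_*,g))^2$ and
\begin{equation}\label{wv}
g\big(z_*(1+\tau/\nu)\big)=g(z_*)\,e^{\tau}(1+o(1)),
\end{equation}
uniformly for $\tau$ in bounded sets.

\medskip\noindent
{\bf Ahlfors' theorem \cite[Chapter 5]{H1}.} Let $H$ be
nonconstant and holomorphic in $\Omega=\{|\zeta|<8\}$. Let $S(t)$
be the spherical area of the image of $\{|\zeta|<t\}$, counted
with multiplicity and normalized so that the sphere has area one.
Let $L(t)$ be the spherical length of the image of
$\{|\zeta|=t\}$. Fix the five disks
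$$D_j=\D(6\pi ij,9),\qquad j=1,\dots,5,$$
which have disjoint closures. A \emph{simple island} over $D_j$ is
a domain, relatively compact in $\Omega$, which $H$ maps
conformally onto $D_j$. Let $p$ be either of the following
numbers:
\begin{itemize}
\item[(a)] the number of distinct points of $\Omega$ at which
$H\in\{0,1\}$;
\item[(b)] the number of simple islands over $D_1,\dots,D_5$.
\end{itemize}
Then $S(t)\le p+C L(t)$ for $t<8$, with an absolute constant $C$.

\medskip
From this we derive a version of Schottky's theorem. Its proof,
and a later one, use that for every interval $I$ of length
$\delta$ and every real $x$,
\begin{equation}\label{average}
\frac1\delta\int_I\log\frac1{|t-x|}\,dt\le\log\frac{2e}\delta .
\end{equation}

\begin{lemm}\label{schottky}
There is an absolute constant $C_0\geq1$ with the following
property. Let $H$ be holomorphic in $\Omega$ and let $K\ge1$.
Suppose that for each $x\in[-1,1]$ there is a point $\zeta_x$ with
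$\re\zeta_x=x$, $|\zeta_x|\le4$ and $|H(\zeta_x)|\le K$. Then, for
$p$ as in {\rm(a)} or {\rm(b)},
$$\log\max_{|\zeta|\le4}|H(\zeta)|\le C_0\,(p+\log K+1).$$
\end{lemm}

\begin{proof}
We may assume that $H$ is nonconstant and that $p$ is finite. By
the Cauchy--Schwarz inequality, $L(t)^2\le C'S'(t)$ on $[6,7]$. If
$S(6)>2p$, then $S\le 2CL$ on this interval. Hence
$S^2\le C''S'$ there, and integration gives $S(6)\le C''$. So in
any case $S(6)\le2p+C''$.

The function $u=\frac12\log(1+|H|^2)$ is subharmonic, and its
Riesz measure $m$ has mass $S(6)$ in $\D(0,6)$. In this disk write
$u=h-\int G(\cdot,\xi)\,dm(\xi)$, where $G$ is the Green function
and $h\ge u\ge0$ is harmonic. We have
$G(\zeta_x,\xi)\le\log(12/|x-\re\xi|)$. By \eqref{average} there
is therefore an $x\in[-1,1]$ with
$$h(\zeta_x)\le\log(2K)+4S(6).$$
Harnack's inequality gives $\log|H|\le h\le25\,h(\zeta_x)$ on
$\{|\zeta|\le4\}$.
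\end{proof}

\section{Inverse branches and the proof of Theorem \ref{main}}

In this section $f$ and $g$ are transcendental entire functions
and $F=f\circ g$. We begin with the case where $f$ has small
minimum modulus. Here the branches of $g^{-1}$ are explicit and
those of $f^{-1}$ have to be counted.

\begin{prop}\label{small}
Let $k>1$ and $K>0$. The following holds for all sufficiently
large $r$. If
\begin{equation}\label{minmod}
\min_{|w|=t}|f(w)|\le r^2\quad\text{for all }
t\in[M(r,g),M(kr,g)],
\end{equation}
then $F$ has at least $K\log M(r,F)$ repelling fixed points in
$\D(0,kr)$.
\end{prop}

\begin{proof}
Choose $r_*\in[k^{1/3}r,k^{2/3}r]$ outside the exceptional set of
the Wiman--Valiron theorem, and put $\mu=M(r_*,g)$. By \eqref{wv}
there is a branch
$$\Theta(\tau)=\log\frac{g(z_*(1+\tau/\nu))}{g(z_*)}=\tau+o(1),
\qquad|\tau|\le200.$$
Thus $\tau_j(\zeta)=\Theta^{-1}(\zeta+6\pi ij)$ is well defined
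and univalent in $\Omega$ for $j=1,\dots,5$, and $\tau_j(\Omega)$
is relatively compact in $D_j$. Put
$$H(\zeta)=\frac\nu{z_*}\Big(f\big(g(z_*)e^\zeta\big)-z_*\Big).$$

Let $V$ be a simple island of $H$ over $D_j$ and let
$\ph:D_j\to V$ be the inverse of $H$. In the coordinate $\tau$
given by $z=z_*(1+\tau/\nu)$, the map $\tau_j\circ\ph$ is a branch
of $F^{-1}$. It sends $D_j$ into a compact subset of $D_j$, so it
has an attracting fixed point, which lies in $\tau_j(V)$. This is
a repelling fixed point of $F$ in $\D(0,kr)$. Different islands
give different points. It remains to estimate the number $p$ of
simple islands.

By \eqref{growth}, $\mu/M(r,g)\to\infty$ and
$M(kr,g)/\mu\to\infty$. So \eqref{minmod} gives, for every
$x\in[-1,1]$, a point $\zeta_x=x+iy$ with $|y|\le\pi$ and
$|H(\zeta_x)|\le2\nu r$. On the other hand,
$$\max_{|\zeta|\le4}|H|\ge (M(\mu,f)-r_*)/r_*.$$
Both $\log r$ and $\log\nu$ are $o(\log M(\mu,f))$. Lemma
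\ref{schottky} therefore yields
$p\ge\log M(\mu,f)/(2C_0)$. Finally, \eqref{beurling} with
$\delta=r^2$ shows that
$$\frac{\log M(\mu,f)}{\log M(M(r,g),f)}\to\infty .$$
Since $M(r,F)\le M(M(r,g),f)$, the proposition follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Define the absolute constants
$$B=1500\,C_0,\qquad k_0=256\,(B+2)^2e^{2000},$$
and fix $A>|F(0)|+1$. We will show that for all large $s$,
\begin{equation}\label{goal}
n_F(k_0s)\ge n\Big(s,\frac1{F-c}\Big)\quad\text{whenever }|c|=A.
\end{equation}
This suffices. Indeed, integrate \eqref{goal} against $ds/s$ and
average over $c$. Cartan's identity gives
$N_F(k_0r)\ge T(r,F)-O(1)$. In particular $n_F(r)\to\infty$, and
therefore $N_F(2k_0r)\ge T(r,F)$ for large $r$.

From now on $s$ is large and $R=k_0s$.

\medskip\noindent\emph{Step 1. Two reductions.}
Consider the components of $\{|F|<2R\}$ which meet
$\{|z|\le s\}$. Suppose that all of them lie in $\D(0,R)$. By
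Rouch\'e's theorem, $F-z$ and $F-c$ have equally many zeros in
each of them, and \eqref{goal} follows. We may thus assume that
there is a path $\Gamma$ from a point $z_0$ with $|z_0|=s$ to the
circle $\{|z|=R\}$, such that
$$|F|<2R\quad\text{on }\Gamma .$$
By Jensen's formula, the right side of \eqref{goal} is at most
$\log M(3s,F)$. So it is enough to prove
\begin{equation}\label{goal2}
n_F(R)\ge\log M(3s,F).
\end{equation}

If \eqref{minmod} holds with $k=2$ for $r=4s$ or for $r=16s$, then
Proposition \ref{small} gives \eqref{goal2}. Otherwise, since
$2R\le(4s)^2$, there are radii
$$\mu_0\in[M(4s,g),M(8s,g)],\qquad \mu_1\in[M(16s,g),M(32s,g)]$$
such that $|f|>2R$ on both circles $\{|w|=\mu_i\}$. By
\eqref{growth},
\begin{equation}\label{radii}
4M(3s,g)\le\mu_0,\qquad16\mu_0\le\mu_1,\qquad2\mu_1\le M(64s,g).
\end{equation}
In this remaining case the roles of the two factors are exchanged:
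we construct branches of $f^{-1}$ and count how often $g$ meets
them.

\medskip\noindent\emph{Step 2. The size of $f$ and of $g$.}
For $|z|\le2R$, the number $d_i$ of solutions of $f(w)=z$ in
$\D(0,\mu_i)$, counted with multiplicity, does not depend on $z$.
As $f$ takes some value infinitely often, $d_1\ge d_0\to\infty$
when $s\to\infty$.

Put $w_0=g(z_0)$, so that $|w_0|\le\mu_0/4$. The path
$\gamma=g(\Gamma)$ lies in $\{|f|<2R\}$, and hence in
$\D(0,\mu_0)$. Define
$$\delta=\max_{w\in\gamma}|w-w_0|\in(0,2\mu_0),\qquad
\ell=\log\frac{\mu_1}\delta\ge\log8>2 .$$
Let $G_i$ be the Green function of $\D(0,\mu_i)$.

\begin{claim}\label{potential}
Let $i\in\{0,1\}$ and $|z|\le R$, and let $b_1,\dots,b_{d_i}$ be
the solutions of $f(w)=z$ in $\D(0,\mu_i)$. Then
$$h(w):=\log\frac{|f(w)-z|}R+\sum_jG_i(w,b_j)\le27\,d_i\ell
\quad\text{for }|w|\le\mu_i/2 .$$
\end{claim}

\begin{proof}
The function $h$ extends harmonically to $\D(0,\mu_i)$ and has
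positive boundary values, so it is positive. Let
$\delta'=\min(\delta,\mu_i/4)$ and note that
$\mu_i/\delta'\le e^\ell$. For $0<t<\delta'$ choose
$w_t\in\gamma$ with $|w_t-w_0|=t$. Then $|w_t|\le\mu_i/2$,
$|f(w_t)-z|\le3R$ and
$$G_i(w_t,b_j)\le\log\frac{2\mu_i}{\big|\,t-|b_j-w_0|\,\big|}.$$
By \eqref{average}, there is a $t$ for which
$$h(w_t)\le\log3+d_i\log(4e\mu_i/\delta')\le3d_i\ell .$$
Harnack's inequality gives $h\le9h(w_t)$ on $\{|w|\le\mu_i/2\}$.
\end{proof}

Taking $i=0$ and $z=0$, we get
$\log M(3s,F)\le\log M(\mu_0/2,f)\le27d_0\ell+\log R$. In view of
\eqref{growth} this implies
\begin{equation}\label{upper}
\log M(3s,F)\le54\,d_0\ell .
\end{equation}

Next, $|g-w_0|\le\delta$ on $\Gamma$, while
$M(64s,g-w_0)\ge\mu_1$ by \eqref{radii}. If
$256(B+2)^2s\le\sigma\le R$, then \eqref{beurling} gives
$$M(\sigma,g-w_0)\ge\delta e^{(B+2)\ell}=\mu_1e^{(B+1)\ell}.$$
So for such $\sigma$ there is a point $z_\sigma$ with
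$|z_\sigma|=\sigma$ and
\begin{equation}\label{glarge}
|g(z_\sigma)-b|\ge2\mu_1e^{B\ell}\quad\text{for all }|b|<\mu_1 .
\end{equation}

\medskip\noindent\emph{Step 3. Branches of $f^{-1}$.}
The set $\D(0,\mu_i)\cap\{|f|<2R\}$ is a finite union of simply
connected domains, each mapped properly onto $\D(0,2R)$. By the
Riemann--Hurwitz formula it contains fewer than $d_i$ critical
points of $f$, counted with multiplicity. The annuli
$$\{e^{-8}\sigma<|z|<e^8\sigma\},\qquad
\sigma=256(B+2)^2e^{16m}s,\quad m=1,\dots,120,$$
are disjoint and lie in $\D(0,R)$. We can therefore fix one of
these numbers $\sigma$ such that, for both $i=0$ and $i=1$, at
most $d_i/60$ of those critical points are mapped into the
corresponding annulus.

The map $\zeta\mapsto\sigma e^\zeta$ sends $\Omega$ into this
annulus and is at most three-to-one. Hence the Riemann surface
$$\{(\zeta,w):\zeta\in\Omega,\ |w|<\mu_i,\ f(w)=\sigma e^\zeta\}$$
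is a branched cover of $\Omega$ of degree $d_i$, with total
branching at most $d_i/20$. A component of degree $m\ge2$ has
branching at least $m-1\ge m/2$. So at least $9d_i/10$ components
have degree one. We obtain holomorphic functions
$$a_j:\Omega\to\D(0,\mu_1),\qquad f(a_j(\zeta))=\sigma e^\zeta,
\qquad j\in J,$$
no two of which agree at any point. There are at least $9d_1/10$
of them, and at least $9d_0/10$ take their values in
$\D(0,\mu_0)$.

Put $\epsilon=e^{-60\ell}$. Call a pair $\{j,j'\}\subset J$
\emph{separated} if $|a_j(0)-a_{j'}(0)|\ge\epsilon\mu_1$.

\begin{claim}\label{pairs}
There are at least $d_0/8$ pairwise disjoint separated pairs.
\end{claim}

\begin{proof}
Take a maximal family of disjoint separated pairs and suppose that
it has fewer than $d_0/8$ members. Let $J'$ be the set of unused
indices. Then $J'$ has at least $d_1/2$ elements, contains no
separated pair, and contains an index $j_1$ with
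$a_{j_1}(\Omega)\subset\D(0,\mu_0)$.

Let $j_2\in J'\setminus\{j_1\}$. In the unit disk, $a_{j_1}$ is
univalent and omits $a_{j_2}(0)$. By Koebe's theorems, the point
$w=a_{j_1}(1/2)$ satisfies $|w-a_{j_1}(0)|\le8\epsilon\mu_1$. For
every $j\in J'$ we thus have $|w-a_j(0)|\le9\epsilon\mu_1$. Since
$|w|\le\mu_1/2$, it follows that
$$G_1(w,a_j(0))\ge\log\frac{\mu_1}{2|w-a_j(0)|}\ge60\ell-3 .$$
Moreover, $|f(w)-\sigma|=(\sqrt e-1)\sigma\ge s$. Claim
\ref{potential} with $i=1$ and $z=\sigma$ now gives
$$\frac{d_1}2(60\ell-3)-\log k_0\le27\,d_1\ell .$$
This is false for large $s$, because $\ell>2$ and $d_1\to\infty$.
\end{proof}

\noindent\emph{Step 4. Counting.}
For a separated pair $\{j,j'\}$, consider in $\Omega$ the
holomorphic function
\begin{equation}\label{quotient}
H(\zeta)=\frac{g(\sigma e^\zeta)-a_j(\zeta)}
{a_{j'}(\zeta)-a_j(\zeta)} .
\end{equation}
The function $\log(2\mu_1/|a_{j'}-a_j|)$ is positive and harmonic
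in $\Omega$, and it is at most $61\ell$ at the origin. So it is at
most $183\ell$ on $\{|\zeta|\le4\}$. For each $x\in[-1,1]$ there
is a point $\zeta_x=x+iy$ with $|y|\le\pi$ and
$\sigma e^{\zeta_x}\in\Gamma$, and there
$|H(\zeta_x)|\le e^{183\ell}$. On the other hand,
$\max_{|\zeta|\le4}|H|\ge e^{B\ell}$ by \eqref{glarge}. By Lemma
\ref{schottky}, $H$ takes the values $0$ and $1$ at no fewer than
$$(B/C_0-184)\,\ell=1316\,\ell$$
distinct points of $\Omega$.

At each such point, $g(\sigma e^\zeta)$ equals $a_j(\zeta)$ or
$a_{j'}(\zeta)$. Consequently $z=\sigma e^\zeta$ is a fixed point
of $F$ in $\D(0,R)$. Disjoint pairs give different points $\zeta$,
and each $z$ comes from at most three of them. Claim \ref{pairs}
and \eqref{upper} yield
$$n_F(R)\ge\frac13\cdot\frac{d_0}8\cdot1316\,\ell
\ge54\,d_0\ell\ge\log M(3s,F).$$
This is \eqref{goal2}, and the theorem is proved.\hfill$\square$

\begin{rema}
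Multiplicities enter only through Rouch\'e's theorem in Step 1.
Whenever the path $\Gamma$ exists, the proof produces
$\log M(3s,F)$ distinct fixed points in $\D(0,k_0s)$.
\end{rema}

\section{A dominant branch and the proof of Theorem \ref{example}}

Fix $n\ge2$, and let $a$ be a large number depending only on $n$.
We write $z=x+iy$ and put
$$E(z)=2z-\frac{z^2}{a^2}+e^{z-2a},\qquad
\Pi=\{\re w>a-1\}.$$
We look for an entire function which in $\Pi$ has the form
$f=\ph+e^E(1+v)$, where $v$ is small and $\ph$ is a branch of the
inverse of $f^{n-1}$. Since $\ph$ depends on $f$, this is a fixed
point problem.

Let $\mathcal K$ be the set of holomorphic functions $\ph$ in
$\Pi$ with $\ph(\bar w)=\overline{\ph(w)}$ and $|\ph(w)|\le|w|$.
It is convex, and compact for locally uniform convergence.

\subsection{The entire function associated with $\ph$}
We use the classical method of gluing by a Cauchy integral. For
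$|x-a|<1$ we have $\re E(z)\ge a+y^2/a^2$. Given
$\ph\in\mathcal K$ and $|b-a|<1$, we may thus define
$$v_b(w)=\frac1{2\pi i}\int_{b-i\infty}^{b+i\infty}
\frac{\ph(\zeta)e^{-E(\zeta)}}{\zeta-w}\,d\zeta,
\qquad\re w\ne b .$$
Put $v^-(w)=v_b(w)$ for any $b>\re w$, and $v^+(w)=v_b(w)$ for any
$b<\re w$. By Cauchy's theorem these functions are well defined
and holomorphic in $\{\re w<a+1\}$ and in $\Pi$ respectively. On
the common strip they satisfy $v^-=v^++\ph e^{-E}$. Hence
\begin{equation}\label{deff}
f=\begin{cases}e^E(1+v^-)&\text{in }\{\re w<a+1\},\\
\ph+e^E(1+v^+)&\text{in }\Pi\end{cases}
\end{equation}
is an entire function, real on the real axis. Choosing
$b=a\pm\frac12$, we see that
\begin{equation}\label{vsmall}
|v^-|=O(a^2e^{-a})\ \text{ on }\{\re w\le a\},\qquad
|v^+|=O(a^2e^{-a})\ \text{ on }\{\re w\ge a\},
\end{equation}
uniformly in $\ph$. In particular,
\begin{equation}\label{fbound}
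|f(w)|\le2e^{\re E(w)}+|w|\quad\text{for all }w,
\end{equation}
and the first line of \eqref{deff} shows that $f$ is bounded on
the negative real axis.

\subsection{The principal inverse branch}
In the half-strip $\{x>0,\ |y|<3/2\}$ we have $\re E\ge x$. By
\eqref{deff} and \eqref{vsmall}, $fe^{-E}=1+O(a^2e^{-a})$ there.
So $f$ has a holomorphic logarithm $\Lambda$ in this half-strip
which is real on the real axis. On the closure of
$$Q=\{x>1,\ |y|<1\},$$
the function $\Lambda-E$ and its first two derivatives have
modulus at most $1/100$. For large $a$, the formula for $E$ then
gives
\begin{gather*}
\re\Lambda'\ge1\quad\text{and}\quad\re\Lambda\ge x-1
\quad\text{on }\overline Q,\\
\re\Lambda\le2x+1\quad\text{on }\overline Q\cap\{x\le a\},\qquad
|\im\Lambda(x\pm i)|\ge1.8\quad\text{for }x\ge1 .
\end{gather*}
Indeed, the contribution of $-z^2/a^2$ is small for
$x\le a^2/20$, and beyond that it is dominated by the
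contribution of $e^{z-2a}$.

As $Q$ is convex, $\Lambda$ is univalent in $Q$. The half-strip
$\{\re\xi>3,\ |\im\xi|<\pi/2\}$ meets $\Lambda(Q)$ and is disjoint
from $\Lambda(\partial Q)$. Since $\Lambda(z)\to\infty$ as
$z\to\infty$ in $\overline Q$, it is contained in $\Lambda(Q)$.
Therefore
$$\psi(w)=\Lambda^{-1}(\Log w),\qquad
w\in W=\{\re w>0,\ |w|>e^3\},$$
is a branch of $f^{-1}$ with values in $Q$. It is real on the real
axis and satisfies
$$|\psi(w)|\le\log|w|+2\le|w|,\qquad
\re\psi(w)\ge\min\Big(a,\frac{\log|w|-1}2\Big).$$
If $a$ is large enough in terms of $n$, it follows that the
iterate $\psi^{n-1}$ is defined in $\Pi$ and belongs to
$\mathcal K$.

The map $\ph\mapsto\psi^{n-1}$ of $\mathcal K$ into itself is
continuous. Indeed, $f$ depends continuously on $\ph$ by dominated
convergence, and $\psi$ depends continuously on $f$ by Hurwitz's
theorem. By the Schauder--Tychonoff theorem, this map has a fixed
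point.

From now on $\ph=\psi^{n-1}$ is such a fixed point, $f$ is the
associated entire function, $g=f^{n-1}$ and $F=f^n$. Implied
constants may depend on $a$. We have $g\circ\ph=\mathrm{id}$.
Hence, by \eqref{deff} and \eqref{vsmall}, the entire function
$$\Psi(z)=(F(z)-z)\,e^{-E(g(z))}$$
satisfies
\begin{equation}\label{onP}
|\Psi(z)|=|1+v^+(g(z))|\le2\quad\text{for }
z\in P:=\ph(\{\re w\ge a\}).
\end{equation}

\subsection{The principal branch dominates}
On the real axis, $f$ is increasing for $x>1$ and
$\log f(x)\sim e^{x-2a}$. In particular $f$ is transcendental.

\begin{claim}\label{dominant}
For large $r$ we have $M(r,f)=f(r)$. Moreover, if $|z|\le r$ and
$|f(z)|\ge(1-e^{-2r})f(r)$, then
$$|z-r|\le1,\qquad\re f(z)\ge f(r)/2,\qquad z=\psi(f(z)).$$
\end{claim}

\begin{proof}
Let $X=e^{r-2a}$, and suppose first that $|z|\le r$ and
$|f(z)|\ge f(r)/2$. By \eqref{fbound} we have
$e^{x-2a}\ge X-O(r^2)$. Hence $r-x=O(r^2e^{-r})$ and
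$y^2\le r^2-x^2=o(1)$. So $z\in Q$ and $|z-r|=o(1)$. On the
segment $[x,z]$, both $\Lambda'$ and $\Lambda''$ equal
$X(1+o(1))$. Since $\Lambda(x)$ and $\Lambda'(x)$ are real,
Taylor's formula gives
$$\re\Lambda(z)\le\Lambda(x)-\frac{Xy^2}4
\le\Lambda(r)-\frac{Xy^2}4,\qquad|\im\Lambda(z)|\le2X|y| .$$
The first inequality shows that $M(r,f)=f(r)$.

If $|f(z)|\ge(1-e^{-2r})f(r)$, it also gives $Xy^2\le8e^{-2r}$.
Then $\im\Lambda(z)=O(e^{-r/2})$ by the second inequality. So
$f(z)\in W$, $\re f(z)\ge f(r)/2$ and $\Lambda(z)=\Log f(z)$.
\end{proof}

Let $r$ be large and $|z|\le r$. Put $r_j=f^j(r)$, $z_j=f^j(z)$
and $t=r_{n-1}=g(r)$. By the claim, $|z_j|\le r_j$ for all $j$.
Suppose that
$$|z_{n-1}|\ge(1-e^{-2r_{n-2}})\,r_{n-1}.$$
Then $\re z_{n-1}\ge a$, $z_{n-2}=\psi(z_{n-1})$ and
$|z_{n-2}|\ge r_{n-2}-1$. If $n\ge3$, the last number is at least
$(1-e^{-2r_{n-3}})r_{n-2}$, so the claim applies again. Continuing
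in this way we find $z=\psi^{n-1}(z_{n-1})\in P$.

Since $\log t\sim e^{r_{n-2}-2a}$, we have
$te^{-2r_{n-2}}\ge\sqrt t$. We have thus shown that
$$|g(z)|\le t-\sqrt t\quad\text{if }|z|\le r\text{ and }z\notin P.$$
For these $z$, \eqref{fbound} gives
$$\log|\Psi(z)|\le2|E(g(z))|+\log(2+2t)\le e^{t-\sqrt t}.$$
The zeros of $\Psi$ are the fixed points of $F$. By \eqref{onP}
and Jensen's formula,
\begin{equation}\label{Nsmall}
N_F(r)\le\log M(r,\Psi)+O(1)\le2e^{t-\sqrt t}.
\end{equation}

It remains to bound $T(r,F)$ from below. For large real $x$ we
have $0<f'(x)\le e^xf(x)$. So on $[r-1,r]$,
$$0<g'\le\prod_{j=0}^{n-2}r_{j+1}e^{r_j}
\le t\,e^{2nr_{n-2}}\le t^2 .$$
With $r'=r-t^{-2}$ we get $g(r')\ge t-1$. The Poisson--Jensen
inequality now yields
$$T(r,F)\ge\frac{r-r'}{r+r'}\,\log M(r',F)
\ge\frac{\log f(t-1)}{2rt^2}\ge t^{-4}e^t .$$
Together with \eqref{Nsmall} this gives
$N_F(r)/T(r,F)\le2t^4e^{-\sqrt t}\to0$, which proves Theorem
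\ref{example}.\hfill$\square$

\section{Applications and remarks}

\subsection{Functions bounded on a curve}
Suppose that $\min_{|w|=t}|f(w)|$ stays bounded as $t\to\infty$.
This is the case if $f$ is bounded on a curve tending to infinity,
for instance if it has a finite asymptotic value. Then
\eqref{minmod} holds for all large $r$, whatever $g$ is.

\begin{coro}\label{repelling}
Let $f$ and $g$ be transcendental entire functions, where $f$ has
bounded minimum modulus, and let $k>1$. The number $p(r)$ of
repelling fixed points of $F=f\circ g$ in $\D(0,kr)$ satisfies
$$\frac{p(r)}{\log M(r,F)}\to\infty\quad\text{as }r\to\infty .$$
For $F=f^n$, $n\ge2$, the same is true if only repelling points of
minimal period $n$ are counted.
\end{coro}

\begin{proof}
The first assertion is Proposition \ref{small}. Let $m<n$. By
Jensen's formula, $f^m$ has $O(\log M(3kr,f^m))$ fixed points in
$\D(0,kr)$. P\'olya's inequality \cite[Chapter 2]{H1} gives a
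constant $c>0$ such that, for large $r$,
$$M(r,f^n)\ge M\big(cM(r/2,f^{n-m}),f^m\big)\ge M(3kr,f^m).$$
So the points of smaller period number $O(\log M(r,f^n))$.
\end{proof}

Applying the corollary with $\sqrt k$ in place of $k$, we obtain
$N_F(kr)/T(r,F)\to\infty$ for every $k>1$. The functions of
Theorem \ref{example} belong to this class, and for them the same
quotient with $k=1$ tends to zero.

\subsection{What remains open}
The constant in Theorem \ref{main} is very large, and we do not
know whether every $k>1$ is admissible without a hypothesis on
$f$. The functions of Theorem \ref{example} satisfy
$\log\log M(r,f)\sim r$, so they have infinite order. We do not
know whether such an example of finite order exists. By Corollary
\ref{borel}, the iterate $f^n$ itself must have infinite lower
order in any example.

\end{document}
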